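# Spherical functions on the symmetric spaces $\mathbf G(\mathbb F_{q^2})/\mathbf G(\mathbb F_q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reductive group $\mathbf G$ over $\mathbb F_q$ with connected centre, we compute the contribution of each Lusztig family to the spherical functions of $\mathbf G(\mathbb F_{q^2})/\mathbf G(\mathbb F_q)$, in terms of Green functions and an orthogonalization in the Weyl group. As an application, we determine all spherical functions when $\mathbf G$ is a symplectic or special orthogonal group.

**Contents.** 1. Introduction. 2. Combinatorics. 3. Preliminaries. 4. Explicit formula for spherical functions. 5. Applications.

## 1. Introduction

### 1.1. Main results

Let $\mathbf G$ be a connected reductive group over $\mathbb F_q$ with Frobenius $F$. Put $G=\mathbf G^{F^2}$ and $H=\mathbf G^F$. By Lang's theorem, $g\mapsto gF(g)^{-1}$ identifies $G/H$ with
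$$X=\{x\in\mathbf G: F(x)=x^{-1}\}.$$
The *spherical function* of $\chi\in\operatorname{Irr}(G)$ is
$$\omega_\chi(g)=\frac1{|H|}\sum_{h\in H}\chi(gh).$$
We view it as a function on $X$. Its value $m_\chi=\omega_\chi(1)$ is the dimension of the $H$-invariants of $\chi$, and $\chi$ is *distinguished* if $m_\chi\ne0$. Computing the $\omega_\chi$ amounts to computing the character table of the Hecke algebra of $(G,H)$.

Suppose that $\mathbf G$ has connected centre. The irreducible characters of $G$ are partitioned into sets $\operatorname{Irr}_{\mathcal F}$. These are indexed by a Kummer local system $\mathcal L$ on a maximal torus, taken up to the Weyl group $W$, and a family $\mathcal F$ of representations of its stabilizer $W_{\mathcal L}$. Let $\deg\mathcal F$ be the degree of the generic degrees in $\mathcal F$. Write $F=q\phi$ on cocharacters, and consider
$$Z=\{z\in W\phi:\ (-qz)^*\mathcal L\simeq\mathcal L\}.$$
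This set is empty or a coset of $W_{\mathcal L}$. Each $z\in Z$ gives a *basic function* $B_z$ on $X$, expressed through Green functions by formula (3.2) below. For a class function $f$ on $Z$, put $B[f]=|Z|^{-1}\sum_z f(z)B_z$, read as $0$ if $Z$ is empty.

Let $N$ be the number of positive roots, and put $\operatorname{sgn}(w\phi)=(-1)^{\ell(w)}$. Define
$$(f,g)_q=\frac1{|Z|}\sum_{z\in Z}f(z)\overline{g(z)}\,\frac{\det(q+z)}{\det(q-z)},\qquad D(z)=\frac{\operatorname{sgn}(z)\,|X|}{q^N\det(q+z)}.$$
Let $V_{\mathcal F}$ be the span of the characters on $Z$ of the $Z$-stable members of $\mathcal F$. Let $V_{<a}$ be the sum of the $V_{\mathcal F'}$ with $\deg\mathcal F'<a$. Using orthogonal projections for $(\cdot,\cdot)_q$, set
$$\Psi_{\mathcal F}=\operatorname{pr}_{V_{<a}+V_{\mathcal F}}D-\operatorname{pr}_{V_{<a}}D,\qquad a=\deg\mathcal F.$$
Its values are rational functions of $q$, obtained from the character table of $Z$ by the Gram–Schmidt process.

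**Theorem A** (Corollary 4.3.3)**.** *If $\mathbf G$ has connected centre, then for every $q$ and every family $\mathcal F$,*
$$\sum_{\chi\in\operatorname{Irr}_{\mathcal F}}\chi(1)\,\omega_\chi=B[\Psi_{\mathcal F}].$$

For the classical groups this gives each spherical function separately. Let $\mathrm{GSp}_{2n}$ and $\mathrm{GSO}^\pm_{2n}$ be the connected similitude groups, with multiplier $\mu$.

**Theorem B** (Theorems 5.1.2 and 5.2.2)**.**

1. *Let $\mathbf G$ be $\mathrm{SO}_{2n+1}$, $\mathrm{GSp}_{2n}$ or $\mathrm{GSO}^\pm_{2n}$, or let $q$ be even and $\mathbf G$ be $\mathrm{Sp}_{2n}$ or $\mathrm{SO}^\pm_{2n}$. Then $\omega_\chi=\chi(1)^{-1}B[\Psi_{\mathcal F}]$ for the special character $\chi\in\operatorname{Irr}_{\mathcal F}$, and $\omega_\chi=0$ for the other characters.*
2. *Let $q$ be odd, let $\mathbf G_0$ be $\mathrm{Sp}_{2n}$ or $\mathrm{SO}^\pm_{2n}$, and let $\mathbf G$ be its similitude group. For $\chi\in\operatorname{Irr}(G)$, at most one constituent of $\chi|_{G_0}$ is distinguished. Its spherical function is the restriction of $\sum_\eta\omega_{\chi\otimes(\tilde\eta\circ\mu)}$. Here $\eta$ runs over the characters of $\mathbb F_q^\times$, and $\tilde\eta$ is any extension of $\eta$ to $\mathbb F_{q^2}^\times$.*

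For odd $q$, the Green functions that enter Theorem B are the ordinary ones. For even $q$ they are the variants defined in Section 3.3.

**Remark 1.1.1.** Henderson [Hen01] computed the generic spherical functions for any $\mathbf G$, and all of them for $\mathrm{GL}_n$. To our knowledge the problem has remained open for symplectic and orthogonal groups, even for unipotent characters. The numbers $m_\chi$ were studied by Gow [Gow84], Kawanaka [Kaw91] and Prasad [Pra99], and were determined for connected centre by Lusztig [Lus00]. The recent papers [Dag26, Yu26] concern distinction and multiplicities.

**Remark 1.1.2.** In exceptional groups and spin similitude groups, a family may contain several distinguished characters. For those families we obtain only the sum in Theorem A.

### 1.2. Strategy and structure of the paper

Basic functions, and their orthogonalization into spherical functions, go back to Bannai–Kawanaka–Song [BKS90] for $\mathrm{GL}_{2n}/\mathrm{Sp}_{2n}$. Character sheaves were applied to finite symmetric spaces by Grojnowski [Gro92]. The use of convolution and two-sided cells for the present space is due to Henderson [Hen01].

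Outside type $A$ there are two new obstacles. The Hecke algebra $\mathcal A$ is noncommutative, and basic functions do not span it. We therefore compute only the units of certain ideals, as follows.

1. The character sheaves in families of degree at most $a$ span a left ideal $I_{\le a}$ of $\mathcal A$. It contains the blocks of the characters in those families.
2. The projection of the unit of $\mathcal A$ to $I_{\le a}$ involves only basic functions. It is therefore computed on $Z$.
3. For large $q$, this projection has too small a norm for $I_{\le a}$ to meet any further block.
4. The absence of further blocks is equivalent to one numerical identity. That identity extends from large powers of $F$ to $F$ itself.

Section 2 contains the estimate for step 3, and Section 3 collects the background. Section 4 carries out the four steps. Section 5 treats the classical groups.

### 1.3. Notations

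Until Section 5.2 the centre of $\mathbf G$ is connected. We fix an $F$-stable maximal torus and Borel subgroup $\mathbf T\subset\mathbf B$. The cocharacter lattice $Y$ of $\mathbf T$ has rank $r$, and $N_{\mathcal L}$ is the number of reflections in $W_{\mathcal L}$.

We write $\iota(x)=x^{-1}$ and $\sigma=\iota\circ F$. Then $\sigma$ is the Frobenius of an $\mathbb F_q$-structure on the variety $\mathbf G$, and $X=\mathbf G^\sigma$.

We fix $\overline{\mathbb Q}_\ell\simeq\mathbb C$. The *constituents* of a complex are the simple subquotients of its perverse cohomology sheaves. A $\sigma$-stable simple perverse sheaf $A$ has a trace function $\mathrm t_A$ on $X$, defined up to a scalar. The trace function of a complex with a $\sigma$-structure is a linear combination of the $\mathrm t_A$ for its $\sigma$-stable constituents. Convolution $*$ on $\mathbf G$ is taken with compact supports.

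## 2. Combinatorics

### 2.1. Class functions on reflection cosets

Suppose $Z\ne\emptyset$. For each $Z$-stable $E\in\operatorname{Irr}(W_{\mathcal L})$, extend $E$ to the group generated by $Z$, and let $f_E$ be its character on $Z$. The $f_E$ form an orthonormal basis of the class functions on $Z$ for the unweighted inner product. Write $V_{\le a}=V_{<a+1}$.

**Lemma 2.1.1.** *Fix $(W,\phi,Z)$ and let $q$ vary. Then*
$$S_a:=\frac{|H|}{|X|}\,\|\operatorname{pr}_{V_{\le a}}D\|_q^2$$
*is a rational function of $q$ without poles in $q>1$, and $S_a=O(q^{2(N-N_{\mathcal L}+a)})$.*

*Proof.* The Gram matrix of the $f_E$ is rational in $q$ and positive definite for $q>1$. This gives the first claim.

For $q\ge2$, the weight $\det(q+z)/\det(q-z)$ is at least $3^{-r}$. Also $|H|\sim|X|\sim q^{2N+r}$. So it suffices to show that $(D,f_E)_q=O(q^{N-N_{\mathcal L}+a})$ when $E\in\mathcal F$ and $\deg\mathcal F\le a$. We have
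$$(D,f_E)_q=\frac{|X|}{q^{N+r}}\sum_{i\ge0}q^{-i}\,\frac1{|Z|}\sum_{z\in Z}\operatorname{sgn}(z)\overline{f_E(z)}\operatorname{tr}(z,\operatorname{Sym}^iY_{\mathbb C}).$$
The $i$-th term vanishes unless $E\otimes\operatorname{sgn}$ occurs in $\operatorname{Sym}^iY_{\mathbb C}$. In the notation of [Lus84, Chapters 4 and 5], this forces
$$i\ge b_{E\otimes\operatorname{sgn}}\ge a_{E\otimes\operatorname{sgn}}=N_{\mathcal L}-\deg\mathcal F.$$
The bound follows. ∎

### 2.2. Exponential sums

An *exponential sum* is a function $m\mapsto\sum_ic_i\alpha_i^m$, with finitely many $c_i\in\mathbb C$ and $\alpha_i\in\mathbb C^\times$.

**Lemma 2.2.1.** *An exponential sum that vanishes for all large $m\equiv1\pmod M$ vanishes at $m=1$.*

*Proof.* Write $m=1+jM$ and collect the terms with the same $\alpha_i^M$. By the Vandermonde determinant, the sum of the $c_i\alpha_i$ in each collection is zero. ∎

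## 3. Preliminaries

### 3.1. The Hecke algebra

Let $\mathcal A$ be the space of $H$-bi-invariant functions on $G$, or equivalently of functions on $X$ invariant under $H$-conjugation. Put
$$(f_1*f_2)(g)=\frac1{|H|}\sum_{y\in G}f_1(y)f_2(y^{-1}g),\qquad\langle f_1,f_2\rangle=\frac1{|H|}\sum_{x\in X}f_1(x)\overline{f_2(x)}.$$
The unit $\delta$ is the indicator function of $1\in X$. It is the sum of the central idempotents $e_\chi=\chi(1)\omega_\chi/|X|$.

By Schur orthogonality, the blocks $\mathcal A_\chi=\mathcal A*e_\chi$ are mutually orthogonal. Moreover $\mathcal A_\chi\simeq\mathrm M_{m_\chi}(\mathbb C)$, with $\langle\cdot,\cdot\rangle$ equal to $\chi(1)/|G|$ times the Hilbert–Schmidt product.

A left ideal $I$ is the sum of the $I\cap\mathcal A_\chi$. Each of these is generated by a self-adjoint idempotent matrix, whose rank we call $r_\chi(I)$. That matrix is the projection of $e_\chi$ to $I$. Hence
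$$\langle\operatorname{pr}_I\delta,e_\chi\rangle=\frac{r_\chi(I)\chi(1)}{|G|},\qquad|G|\,\|\operatorname{pr}_I\delta\|^2=\sum_\chi r_\chi(I)\chi(1).\tag{3.1}$$

### 3.2. Characters and character sheaves

For $w\in W_{\mathcal L}$, let $\mathrm{IC}_w$ be the intersection complex of $\overline{\mathbf Bw\mathbf B}$ with coefficients in the pullback of $\mathcal L$. These are the simple perverse sheaves that are $(\mathbf B,\mathcal L)$-equivariant under both left and right translation.

Let $\operatorname{ch}$ be induction from $\mathbf B$-equivariant to $\mathbf G$-equivariant complexes, for the conjugation action. The complexes $\operatorname{ch}(\mathrm{IC}_w)$ are semisimple, and their constituents form the series $\hat{\mathbf G}_{\mathcal L}$ of character sheaves. Let $K_{\mathcal L}$ be the shift of $\operatorname{ch}(\mathrm{IC}_1)$ that is a local system in degree $0$ on the regular semisimple locus.

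We identify families with two-sided cells as in [Lus15, 1.3], and write $\mathcal F_w$ for the cell of $w$. In the cell order $\preceq$, the family of the trivial representation is the smallest. If $\mathcal F'\prec\mathcal F$, then $\deg\mathcal F'<\deg\mathcal F$.

We use the following results. The restrictions on the characteristic in the older references are removed by [Lus12].

**(P1)** The series $\hat{\mathbf G}_{\mathcal L}$ and the complex $K_{\mathcal L}$ depend only on the $W$-orbit of $\mathcal L$. Different orbits give disjoint series. The complex $K_{\mathcal L}$ is the intermediate extension of its restriction to the regular semisimple locus, and
$$K_{\mathcal L}[\dim\mathbf G]=\bigoplus_{E\in\operatorname{Irr}(W_{\mathcal L})}E\otimes A_E,$$
with the $A_E$ simple and pairwise distinct [Lus85, §§4, 10, 11].

**(P2)** For a character sheaf $A$, let $\operatorname{res}A$ be the pushforward with compact supports of $A|_{\mathbf B}$ to $\mathbf T$. It is a direct sum of shifted Kummer systems. The system $\mathcal L$ occurs in it if and only if $A$ is a constituent of $K_{\mathcal L}$ [Lus85, 4.4, 6.9].

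**(P3)** Each $A\in\hat{\mathbf G}_{\mathcal L}$ has a family $\mathcal F_A$. The sheaf $A$ occurs in $\operatorname{ch}(\mathrm{IC}_w)$ for some $w$ with $\mathcal F_w=\mathcal F_A$, and only for $w$ with $\mathcal F_A\preceq\mathcal F_w$. See [Lus85, 16.6–16.7] and [Lus06, 41.8, 44.18]; the unipotent case is recalled in [Lus15, 1.5]. The family of $A_E$ is the one containing $E$ [Lus85, Sho95].

**(P4)** The product of $\mathrm{IC}_w$ and $\mathrm{IC}_v$ in the monodromic Hecke category has only constituents $\mathrm{IC}_y$ with $\mathcal F_y\preceq\mathcal F_w$ [LY20, Theorem 1.3].

**(P5)** Let $Z'=\{z\in W\phi^2:(q^2z)^*\mathcal L\simeq\mathcal L\}$. Each $z\in Z'$ gives an $F^2$-structure on $K_{\mathcal L}$. Its trace function is the corresponding Deligne–Lusztig character $R_z$ of $G$ [Lus90, Sho95]. For $Z'$-stable $E$, define $f'_E$ on $Z'$ as in Section 2.1. Then $R_E=|Z'|^{-1}\sum_zf'_E(z)R_z$ is a multiple of the $F^2$-trace function of $A_E$.

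**(P6)** The $R_E$, over all series, are orthonormal, and their span contains the regular character [DL76]. Let $\operatorname{Irr}_{\mathcal F}$ be the set of characters occurring in some $R_E$ with $E\in\mathcal F$. The nonempty sets $\operatorname{Irr}_{\mathcal F}$ partition $\operatorname{Irr}(G)$. For $\chi\in\operatorname{Irr}_{\mathcal F}$, the degree $\chi(1)$ is a polynomial in $q$ of degree $2(N-N_{\mathcal L}+\deg\mathcal F)$, taken from a finite list independent of $q$ [Lus84, 4.23, 4.26].

In particular,
$$\sum_{\chi\in\operatorname{Irr}_{\mathcal F}}\chi(1)\chi=\sum_{E\in\mathcal F,\ Z'\text{-stable}}\overline{R_E(1)}\,R_E.\tag{$*$}$$

To pass from $G$ to $X$, we use the Frobenius $\tilde F(a,b)=(F(b),F(a))$ of $\mathbf G\times\mathbf G$. The map $\nu(a,b)=ab^{-1}$ satisfies $\nu\tilde F=\sigma\nu$.

**Lemma 3.2.1.** *An $F^2$-structure $\varphi$ on a complex $K$ gives an $\tilde F$-structure on $K\boxtimes F^*K$. For odd $m$, the fixed points of $\tilde F^m$ are the pairs $(g,F^mg)$ with $g\in\mathbf G^{F^{2m}}$. The trace at such a point is the trace of $\varphi^m$ at $g$.*

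*Proof.* Exchanging the factors identifies $\tilde F^*(K\boxtimes F^*K)$ with $(F^2)^*K\boxtimes F^*K$. Compose this with $\varphi\boxtimes1$. On stalks, the $m$-th power is the exchange composed with $\varphi^{(m+1)/2}\otimes\varphi^{(m-1)/2}$. Finally, the supertrace of the exchange composed with $\alpha\otimes\beta$ is the supertrace of $\alpha\beta$. ∎

### 3.3. Basic functions

Results of the following kind appear in [BKS90, Hen01]. We give proofs in the form we need.

For $z\in W\phi$, choose an $F$-stable maximal torus $\mathbf T_z$, identified with $\mathbf T$ so that $F$ acts as $qz$. Then $|\mathbf T_z^F|=\det(q-z)$ and $|\mathbf T_z^\sigma|=\det(q+z)$. If $z\in Z$, then $\mathcal L$ has a unique $\sigma$-structure on $\mathbf T_z$ that is trivial at $1$. Its trace function is a character $\theta_z$ of $\mathbf T_z^\sigma$.

On the regular semisimple locus, $K_{\mathcal L}$ is the pushforward of $\mathcal L$ from the covering $\{(g,y\mathbf T_z):y^{-1}gy\in\mathbf T_z\}$. The map $\sigma$ lifts to this covering as $(g,y\mathbf T_z)\mapsto(\sigma g,F(y)\mathbf T_z)$. This gives a $\sigma$-structure on $K_{\mathcal L}$, and we define $B_z$ to be its trace function.

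The structures for different $z\in Z$ differ by the action of $W_{\mathcal L}$ through deck transformations. So, by (P1), $A_E$ is $\sigma$-stable exactly when $Z$ is nonempty and stabilizes $E$. In that case $B[f_E]$ is a nonzero multiple of $\mathrm t_{A_E}$.

Now let $\mathbf C$ be an $F$-stable connected reductive subgroup, with an $F$-stable maximal torus $\mathbf S$. Apply the same construction to $(\mathbf C,\mathbf S)$ and the trivial local system. Let $\tilde Q^{\mathbf C}_{\mathbf S}$ be the restriction of the trace function to the unipotent elements of $\mathbf C^\sigma$. Using $F$ in place of $\sigma$ gives the ordinary Green function $Q^{\mathbf C}_{\mathbf S}$.

**Lemma 3.3.1.**

1. *The function $\tilde Q^{\mathbf C}_{\mathbf S}$ is real, and $\tilde Q^{\mathbf C}_{\mathbf S}(1)=Q^{\mathbf C}_{\mathbf S}(1)$.*
2. *Summing over unipotent elements, $\sum_{u\in\mathbf C^\sigma}\tilde Q^{\mathbf C}_{\mathbf S}(u)\tilde Q^{\mathbf C}_{\mathbf S'}(u)=\sum_{u\in\mathbf C^F}Q^{\mathbf C}_{\mathbf S}(u)Q^{\mathbf C}_{\mathbf S'}(u)$.*
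3. *Let $q$ be odd, let $\mathbf G$ be as in Theorem B, and let $\mathbf C$ be the connected centralizer of a semisimple element. Let $\mathsf c(u)=(u-1)(u+1)^{-1}$, and choose $\kappa\neq0$ with $\kappa^q=-\kappa$. Then $\tilde Q^{\mathbf C}_{\mathbf S}(u)=Q^{\mathbf C}_{\mathbf S}(\mathsf c^{-1}(\kappa\,\mathsf c(u)))$.*

*Proof.* Up to shift and twist, the complex in question is pure, perverse and self-dual. Its trace function is therefore real, by Gabber's theorem [Kat05, Lemma 1.8.1]. Its $\sigma$- and $F$-structures differ by the isomorphism induced by $(g,\mathbf B')\mapsto(g^{-1},\mathbf B')$ on the Grothendieck–Springer space. This is the identity over $g=1$, which proves (1).

Both sides of (2) are traces on the compactly supported cohomology of the Steinberg variety of triples $(u,\mathbf B',\mathbf B'')$. The two operators differ by the involution $u\mapsto u^{-1}$. Stratify by the relative position of $\mathbf B'$ and $\mathbf B''$. Each stratum is a bundle of affine spaces, and the involution preserves its fibres. So the involution acts trivially on the cohomology of each stratum. On the total cohomology it is then unipotent and of finite order, hence trivial.

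In (3), the map $u\mapsto\mathsf c^{-1}(\kappa\,\mathsf c(u))$ is an equivariant automorphism of the unipotent variety, and it carries $\sigma$ to $F$. It preserves the unipotent radical of each Borel subgroup, since that radical is the attracting set of a cocharacter. It thus lifts to the Springer resolution. The resulting isomorphism of Springer sheaves respects the Weyl group action, because the endomorphism algebra acts faithfully on the stalk at $1$, where the isomorphism is the identity. ∎

Let $\mathcal U\subset\mathcal A$ be the span of the basic functions for all $\mathcal L$.

**Proposition 3.3.2.** *Let $x=su$ be the Jordan decomposition of $x\in X$, and put $\mathbf C=C^\circ_{\mathbf G}(s)$. Then*
$$B_z(x)=\frac1{|\mathbf C^F|}\sum_{h\in H,\ h^{-1}sh\in\mathbf T_z}\theta_z(h^{-1}sh)\,\tilde Q^{\mathbf C}_{h\mathbf T_zh^{-1}}(u).\tag{3.2}$$
*Moreover $\delta\in\mathcal U$, and for class functions $f,g$ on $Z$,*
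$$\langle B[f],B[g]\rangle=(f,g)_q,\qquad\langle|X|\delta,B[g]\rangle=(D,g)_q.\tag{3.3}$$

*Proof.* The proof of [Lus85, Theorem 8.5] describes $K_{\mathcal L}$ on a neighbourhood in $s\mathbf C$ of the elements with semisimple part $s$. It is a direct sum, over the cosets $\mathbf Cy$ with $y^{-1}sy\in\mathbf T_z$, of the analogous complexes for $(\mathbf C,y\mathbf T_zy^{-1})$. On regular semisimple elements this comes from a decomposition of the covering above, and that restriction determines it. It is therefore compatible with $\sigma$. Only $F$-stable cosets contribute to the trace, and each contains $|\mathbf C^F|$ elements of $H$. This is (3.2).

Next, [DL76, Theorem 6.9] evaluates the sum in Lemma 3.3.1(2) as
$$\frac{|\mathbf C^F|\cdot\#\{n\in\mathbf C^F:n\mathbf Sn^{-1}=\mathbf S'\}}{|\mathbf S^F|\,|\mathbf S'^F|}.$$
Expand $\langle B_z,B_{z'}\rangle$ by (3.2), with summation variables $h,h'$. Insert this evaluation and put $n'=h'^{-1}nh$. The result is
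$$\frac1{|\mathbf T_z^F|^2}\sum_{\substack{n'\in H\\ n'\mathbf T_zn'^{-1}=\mathbf T_{z'}}}\ \sum_{t\in\mathbf T_z^\sigma}\theta_z(t)\overline{\theta_{z'}(n'tn'^{-1})}=\frac{|\mathbf T_z^\sigma|}{|\mathbf T_z^F|}\,\#\{w\in W_{\mathcal L}:wzw^{-1}=z'\}.$$
This gives the first identity in (3.3). The second follows from
$$B_z(1)=Q^{\mathbf G}_{\mathbf T_z}(1)=\frac{\operatorname{sgn}(z)|H|}{q^N\det(q-z)}.$$

Finally, averaging (3.2) over all characters of $\mathbf T_z^\sigma$ shows that $\tilde Q^{\mathbf G}_{\mathbf T_z}$, extended by zero, lies in $\mathcal U$. Consider
$$\frac1{|W|}\sum_{z\in W\phi}\operatorname{sgn}(z)\tilde Q^{\mathbf G}_{\mathbf T_z}.$$
By Lemma 3.3.1, it has the same norm and the same value at $1$ as its untwisted analogue. That analogue is the Steinberg character of $H$ on unipotent elements, which is $q^N$ at $1$ and zero elsewhere. So our function equals $q^N\delta$. ∎

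**Lemma 3.3.3.** *Let $A$ be a $\sigma$-stable character sheaf that is not a constituent of $K_{\mathcal L}$. Then $\langle\mathrm t_A,B_z\rangle=0$ for all $z\in Z$.*

*Proof.* By (3.2) and Lemma 3.3.1(1), $\overline{B_z}$ is a trace function of $K_{\mathcal L^{-1}}$. So it suffices to show that $H^*_c(\mathbf G,A\otimes K_{\mathcal L^{-1}})=0$. Compute this on the Grothendieck–Springer space, and project to the flag variety. Every fibre has cohomology $H^*_c(\mathbf T,\operatorname{res}A\otimes\mathcal L^{-1})$, which vanishes by (P2). ∎

## 4. Explicit formula for spherical functions

Fix $\mathcal L$. A *lower set* is a set $\Sigma$ of families of $W_{\mathcal L}$ that is closed under going down for $\preceq$. Let $\hat{\mathbf G}_\Sigma$ and $\operatorname{Irr}_\Sigma$ be the corresponding sets of character sheaves and characters. Put
$$V_\Sigma=\bigoplus_{\mathcal F\in\Sigma}V_{\mathcal F},\qquad I_\Sigma=\operatorname{span}\{\mathrm t_A:A\in\hat{\mathbf G}_\Sigma\text{ is }\sigma\text{-stable}\}\subset\mathcal A.$$
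The subscript $\le a$ stands for the lower set of families of degree at most $a$.

### 4.1. Ideals from character sheaves

For convolutions of two character sheaves, results like the next one are in [Hen01, Lus15]. We need the second factor to be arbitrary.

**Lemma 4.1.1.** *Let $A\in\hat{\mathbf G}_\Sigma$, and let $K$ be any conjugation-equivariant complex on $\mathbf G$. Then every constituent of $A*K\simeq K*A$ lies in $\hat{\mathbf G}_\Sigma$.*

*Proof.* By (P3), a shift of $A$ is a summand of $\operatorname{ch}(\mathrm{IC}_w)$ for some $w$ with $\mathcal F_w\in\Sigma$. Since $K$ is equivariant,
$$\operatorname{ch}(\mathrm{IC}_w)*K\simeq\operatorname{ch}(\mathrm{IC}_w*K).$$
By (P3) again, it suffices to show that $\mathrm{IC}_w*K$ has only constituents $\mathrm{IC}_y$ with $\mathcal F_y\preceq\mathcal F_w$.

Up to shift, $\mathrm{IC}_w*\mathrm{IC}_1\simeq\mathrm{IC}_w\otimes R\Gamma_c(\mathbf B)$. So $\mathrm{IC}_w*K$ has the same constituents as $\mathrm{IC}_w*(\mathrm{IC}_1*K)$. The complex $\mathrm{IC}_1*K\simeq K*\mathrm{IC}_1$ is $(\mathbf B,\mathcal L)$-equivariant on both sides. Its constituents are thus of the form $\mathrm{IC}_v$. Lastly, $\mathrm{IC}_w*\mathrm{IC}_v$ is an iterated extension of shifts of the product in the Hecke category, because $\mathbf G\times\mathbf G\to\mathbf G\times^{\mathbf B}\mathbf G$ is a $\mathbf B$-torsor. Now apply (P4). ∎

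**Proposition 4.1.2.** *Let $\Sigma$ be a lower set.*

1. *$I_\Sigma$ is a left ideal of $\mathcal A$.*
2. *$\mathcal A_\chi\subset I_\Sigma$ for every $\chi\in\operatorname{Irr}_\Sigma$.*
3. *$I_\Sigma=B[V_\Sigma]\oplus(I_\Sigma\cap\mathcal U^\perp)$, and $|X|\operatorname{pr}_{I_\Sigma}\delta=B[\operatorname{pr}_{V_\Sigma}D]$.*
4. *$r_\chi(I_\Sigma)=0$ if $\chi$ is not in the series of $\mathcal L$.*

*Proof.* (1) Let $g_0\in G$. Left convolution by the indicator function of $Hg_0^{-1}H$ sends $\mathrm t_A$ to a multiple of
$$x\mapsto\sum_{h\in H}\mathrm t_A\big(g_0hxh^{-1}F(g_0)^{-1}\big).$$
The map $\beta(h,x)=g_0hxh^{-1}F(g_0)^{-1}$ carries $F\times\sigma$ to $\sigma$. So this function is the trace function of $\mathrm{pr}_{2!}\beta^*A$.

Put $c=F(g_0)^{-1}g_0$. Since $A$ is equivariant, that complex is geometrically isomorphic to $K_c*A$. Here $K_c$ is the pushforward with compact supports of the constant sheaf under $h\mapsto h^{-1}c^{-1}h$. Lemma 4.1.1 now shows that the function lies in $I_\Sigma$.

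(2) Let $E\in\mathcal F\in\Sigma$ be $Z'$-stable. By (P5) and Lemma 3.2.1, the function $g\mapsto\sum_hR_E(gh)$ is a multiple of the trace function of
$$\nu_!(A_E\boxtimes F^*A_E)=A_E*\iota^*F^*A_E.$$
It lies in $I_\Sigma$ by Lemma 4.1.1. By $(*)$, so does $\sum_{\chi\in\operatorname{Irr}_{\mathcal F}}e_\chi$. Now use (1).

(3) The $\sigma$-stable sheaves $A_E$ in $\hat{\mathbf G}_\Sigma$ span $B[V_\Sigma]$, by (P3). The other sheaves in $\hat{\mathbf G}_\Sigma$ occur in no $K_{\mathcal L'}$, by (P1). By Lemma 3.3.3, their trace functions lie in $\mathcal U^\perp$. Since $\delta\in\mathcal U$, its projection to $I_\Sigma$ equals its projection to $B[V_\Sigma]$. The latter is computed by (3.3).

(4) By (2), applied to the series of $\chi$, the idempotent $e_\chi$ is a combination of trace functions of character sheaves outside $\hat{\mathbf G}_{\mathcal L}$. So it is orthogonal to $B[V_\Sigma]$ by Lemma 3.3.3. Conclude by (3) and (3.1). ∎

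Put $T_a=\sum_{\chi\in\operatorname{Irr}_{\le a}}m_\chi\chi(1)$. For $Z\ne\emptyset$, Proposition 4.1.2 and (3.1) give
$$S_a-T_a=\sum_{\deg\mathcal F>a}\ \sum_{\chi\in\operatorname{Irr}_{\mathcal F}}r_\chi(I_{\le a})\,\chi(1).\tag{4.1}$$

### 4.2. Computation for large $q$

Assume $Z\ne\emptyset$. Choose an even integer $M$, divisible by the exponent of $\langle W,\phi\rangle$, such that $q^M\equiv1$ modulo the order of $\mathcal L$. For $m\equiv1\pmod M$ we have $F^m=q^m\phi$. Replacing $F$ by $F^m$ therefore changes none of $W_{\mathcal L}$, $Z$ and $Z'$. Let $S_a(m)$ and $T_a(m)$ be the quantities above for $F^m$.

**Proposition 4.2.1.** *We have $S_a(m)=T_a(m)$ for all large $m\equiv1\pmod M$.*

*Proof.* Put $d=N-N_{\mathcal L}+a$. By Lemma 2.1.1, $S_a(m)=O(q^{2md})$. By (P6), any nonzero term on the right of (4.1) is at least $c\,q^{2m(d+1)}$, for a constant $c>0$ and all large $m$. Since $T_a(m)\ge0$, there is no such term when $m$ is large. ∎

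### 4.3. Extension to all $q$

**Proposition 4.3.1.** *For every $q$ and $a$, we have $I_{\le a}=\bigoplus_{\chi\in\operatorname{Irr}_{\le a}}\mathcal A_\chi$.*

*Proof.* If $Z=\emptyset$, both sides vanish by Proposition 4.1.2(2),(3) and (3.1). Otherwise, by (4.1), we must show that $S_a(1)=T_a(1)$.

By $(*)$ for $F^m$,
$$|\mathbf G^{F^m}|\,T_a(m)=\sum_E\overline{R_E(1)}\sum_{h\in\mathbf G^{F^m}}R_E(h).$$
Here $E$ runs over a set that does not depend on $m$, and $R_E(1)$ is a polynomial in $q^m$. Also $R_E$ is a fixed linear combination of the $R_z$ with $z\in Z'$. Since $z^m=z$, the character $R_z$ for $F^{2m}$ comes from the $m$-th power of the $F^2$-structure attached to $z$.

By Lemma 3.2.1 and the trace formula, $\sum_{h\in\mathbf G^{F^m}}R_z(h)$ is thus the trace of $\tilde F^m$ on the compactly supported cohomology of the diagonal, with coefficients in $K_{\mathcal L}\boxtimes F^*K_{\mathcal L}$. This is an exponential sum in $m$.

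By Lemma 2.1.1, $S_a(m)-T_a(m)$ becomes an exponential sum after multiplication by a polynomial in $q^m$ that is nonzero at $m=1$. Now apply Proposition 4.2.1 and Lemma 2.2.1. ∎

**Theorem 4.3.2.** *For every lower set $\Sigma$, we have $I_\Sigma=\bigoplus_{\chi\in\operatorname{Irr}_\Sigma}\mathcal A_\chi$.*

*Proof.* By Proposition 4.1.2, it remains to show that $r_\chi(I_\Sigma)=0$ when $\chi\in\operatorname{Irr}_{\mathcal F}$ and $\mathcal F\notin\Sigma$. Put $a=\deg\mathcal F$. Let $\Sigma'$ be the lower set consisting of $\mathcal F$ and all families of degree less than $a$.

Consider the left ideal $I=I_\Sigma\cap I_{\Sigma'}$. Since $\mathcal A_\chi\subset I_{\Sigma'}$, we have $r_\chi(I)=r_\chi(I_\Sigma)$. The map $B[\cdot]$ is injective by (3.3). So Proposition 4.1.2(3) gives
$$I=B[V_{\Sigma\cap\Sigma'}]\oplus(I\cap\mathcal U^\perp).$$
Hence $\operatorname{pr}_I\delta\in B[V_{\Sigma\cap\Sigma'}]\subset I_{\le a-1}$. By Proposition 4.3.1, this is orthogonal to $e_\chi$. So $r_\chi(I)=0$ by (3.1). ∎

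**Corollary 4.3.3.** *For every family, $\sum_{\chi\in\operatorname{Irr}_{\mathcal F}}\chi(1)\omega_\chi=B[\Psi_{\mathcal F}]$.*

*Proof.* Theorem 4.3.2 gives $\operatorname{pr}_{I_\Sigma}\delta=\sum_{\chi\in\operatorname{Irr}_\Sigma}e_\chi$. By Proposition 4.1.2(3),
$$\sum_{\chi\in\operatorname{Irr}_\Sigma}\chi(1)\omega_\chi=B[\operatorname{pr}_{V_\Sigma}D].$$
Apply this to the lower sets $\Sigma'$ and $\Sigma'\setminus\{\mathcal F\}$ of the previous proof, and subtract. ∎

## 5. Applications

### 5.1. Classical groups with connected centre

Let $\mathbf G$ be as in Theorem B(1). Each nonempty $\operatorname{Irr}_{\mathcal F}$ is parametrized by means of an elementary abelian $2$-group $\Gamma$. We need the following consequence of [Lus00, Theorem 1.4], which for these groups goes back to [Kaw91].

**Theorem 5.1.1** (Kawanaka, Lusztig)**.** *A character $\chi$ is distinguished if and only if it is special and $\chi\circ F=\bar\chi$.*

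We recall how this is read off from Lusztig's formula. Only families stable under $\chi\mapsto\overline{\chi\circ F}$ contribute, and $Z$ then induces an automorphism of $\Gamma$.

Here that automorphism is trivial. Indeed, the factors of $W_{\mathcal L}$ not of type $A$ belong to the eigenvalues $1$ and $-1$ of the semisimple parameter in the standard representation of the dual group. Each of these factors is preserved. The graph involution in type $D$ fixes every member of a family with more than one element.

The characters in such a family are then labelled by pairs $(x,\rho)\in\Gamma\times\operatorname{Irr}(\Gamma)$, and the special one is $(1,1)$. The formula says that $m_{(x,\rho)}$ is the multiplicity of $\rho$ in the permutation representation of $\Gamma$, acting by conjugation on the square roots of $x$. This is $|\Gamma|$ for $(1,1)$ and zero otherwise.

**Theorem 5.1.2.** *If $\chi\in\operatorname{Irr}_{\mathcal F}$ is special, then $\omega_\chi=\chi(1)^{-1}B[\Psi_{\mathcal F}]$. Otherwise $\omega_\chi=0$.*

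*Proof.* Combine Theorem 5.1.1 with Corollary 4.3.3. ∎

### 5.2. Symplectic and even orthogonal groups

Let $q$ be odd, let $\mathbf G$ be $\mathrm{GSp}_{2n}$ or $\mathrm{GSO}^\pm_{2n}$, and put $\mathbf G_0=\ker\mu$. Write $G_0=\mathbf G_0^{F^2}$ and $H_0=\mathbf G_0^F$.

We view characters of $\mathbb F_{q^2}^\times$ and $\mathbb F_q^\times$ as characters of $G$ and $H$ through $\mu$. Let $\epsilon$ and $\eta_0$ be the respective quadratic characters. The subgroup $G^+=\ker\epsilon$ is generated by $G_0$ and the scalars, and it contains $H$.

**Lemma 5.2.1.** *If $g\in G\setminus G^+$, then some $h\in H\cap gHg^{-1}$ has $\eta_0(h)=-1$.*

*Proof.* The group $H\cap gHg^{-1}$ is the centralizer in $H$ of $x=gF(g)^{-1}$. Put $c=\mu(g)^{(q-1)/2}$ and $y=cx$. Then $y\in\mathbf G_0$. Since $c^{q+1}=-1$, we also have $F(y)=-y^{-1}$.

Let $L_\lambda$ be the generalized eigenspaces of $y$ on the standard module. The form pairs $L_\lambda$ with $L_{\lambda^{-1}}$, and $F$ exchanges $L_1$ with $L_{-1}$. Fix a nonsquare $d\in\mathbb F_q^\times$. We construct $h$ acting by a scalar $t_\lambda$ on each $L_\lambda$, with $t_\lambda t_{\lambda^{-1}}=d$.

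Take $t_1=\sqrt d$ and $t_{-1}=t_1^q=-\sqrt d$. The choices of the remaining $t_\lambda$ form an $F$-stable torsor under a torus. By Lang's theorem, one of them is fixed by $F$.

The resulting $h$ is a rational similitude of multiplier $d$ that commutes with $x$. Since $\dim L_{-1}$ is even, $\det h=d^n$. So $h$ lies in $\mathbf G$ in the orthogonal case too. ∎

**Theorem 5.2.2.** *For $\chi\in\operatorname{Irr}(G)$, at most one constituent of $\chi|_{G_0}$ has nonzero $H_0$-invariants. Its spherical function is $\sum_\eta\omega_{\chi\otimes\tilde\eta}|_{G_0}$.*

*Proof.* The multiplier identifies $H/H_0$ with $\mathbb F_q^\times$. So for $g\in G_0$,
$$\sum_\eta\omega_{\chi\otimes\tilde\eta}(g)=\frac1{|H_0|}\sum_{h\in H_0}\chi(gh).$$
It is therefore enough to prove the first assertion.

If $\chi\otimes\epsilon\ne\chi$, then $\chi|_{G_0}$ is irreducible and there is nothing to prove. Otherwise, a unitary model of $\chi$ splits orthogonally as $U=U^+\oplus U^-$. The two summands are stable under $G^+$ and irreducible under $G_0$.

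Let $U_\eta$ be the $\eta$-eigenspace of $H$. Then $U^{H_0}=\bigoplus_\eta U_\eta$, and $U_\eta=U_\eta^+\oplus U_\eta^-$ because $H\subset G^+$. Twisting by a linear character preserves special characters. By Theorem 5.1.1, $U_\eta\neq0$ exactly when $\chi$ is special and
$$\chi\circ F=\bar\chi\otimes(\eta\circ\mathrm{Nm}).$$
By considering central characters, the only twists through $\mu$ that fix $\chi$ are $1$ and $\epsilon=\eta_0\circ\mathrm{Nm}$. So the set of $\eta$ with $U_\eta\ne0$ is either empty or a pair $\{\eta,\eta\eta_0\}$.

In the second case, take $v\in U_\eta$ and $v'\in U_{\eta\eta_0}$. For $g\notin G^+$, the vectors $gv$ and $v'$ have opposite eigenvalues under the element $h$ of Lemma 5.2.1. Thus $gv\perp v'$. If $v$ and $v'$ lie in different summands $U^\pm$, then also $gv\perp v'$ for $g\in G^+$. Irreducibility then forces $v=0$ or $v'=0$.

Both $U_\eta$ and $U_{\eta\eta_0}$ are nonzero, so they must lie in one and the same summand. ∎

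### 5.3. An example

Let $\mathbf G=\mathrm{SO}_5$ and let $\mathcal L$ be trivial, so that $Z=W$ is dihedral of order $8$. There are three families. For the trivial and the sign representation, one finds
$$\Psi=1\qquad\text{and}\qquad\Psi(w)=q^4\operatorname{sgn}(w)\frac{\det(q-w)}{\det(q+w)},$$
respectively. The third function $\Psi$ is $D$ minus these two.

Let $\chi$ be the special unipotent character of degree $\frac12q^2(q^2+1)^2$, and let $s,t$ be the simple reflections. Theorem 5.1.2 gives
$$\omega_\chi=\frac{(q-1)^2B_1-(q+1)^2B_{-1}-2q\,(B_s+B_t)}{2q(q^4-1)}.$$
At the identity the first two terms cancel, and $B_s(1)=B_t(1)=1-q^4$. This recovers $m_\chi=2$.
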